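# A short proof of universality for the number of roots of a random $p$-adic polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shmueli proved that the factorial moments of the number of unit roots of a random $p$-adic polynomial of degree $n$ are asymptotically independent of the laws of its coefficients. His theorem covers moments of order up to a small multiple of $\log n$, with error at best $O(n^{-1/4+\varepsilon})$. We give a short, elementary proof. It also improves the error to $O(n^{-1/2+\varepsilon})$ and covers all orders up to a small multiple of $n$.

## 1. Introduction

Fix a prime $p$ and $0<\tau<1$. Let
$$f(X)=X^n+\xi_{n-1}X^{n-1}+\dots+\xi_0,$$
where the $\xi_i\in\mathbb Z_p$ are independent and
$$\sum_{a\in\mathbb Z/p\mathbb Z}\mathbb P(\xi_i\equiv a \bmod p)^2\le 1-\tau\qquad(1\le i\le n-1).\tag{1}$$
The law of $\xi_0$ is arbitrary. Write $R(g)$ for the number of distinct roots in $\mathbb Z_p$ of a polynomial $g$. Write $N$ for the number of distinct roots of $f$ in $\mathbb Z_p^\times$.

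The limiting moments are defined as follows. Let $h$ be monic of degree $D$, with its other coefficients independent and Haar distributed on $p\mathbb Z_p$. Bhargava, Cremona, Fisher and Gajović [2, Theorem 1(c)] showed that $\mathbb E\binom{R(h)}{d}$ has the same value for all $D\ge 2d$. Call this value $\beta(d)$, and define $\gamma(d)$ by
$$\sum_{d\ge0}\gamma(d)t^d=\Big(\sum_{d\ge0}\beta(d)t^d\Big)^{p-1}.$$

### Previous results

After treating the expected number of roots in [8], Shmueli proved the following main theorem of [9].

**Theorem A (Shmueli).** *Suppose that $d=d(n)$ satisfies $L:=\limsup d/\log n<1/(16\log p)$. Then for every $\varepsilon>0$, as $n\to\infty$,*
$$\mathbb E\Big[\binom{R(f)}d\ \Big|\ p\nmid\xi_0\Big]=\gamma(d)+O_{p,\tau,\varepsilon}(n^{-C+\varepsilon}).$$
*Here $C=\frac14-\frac14H_p(4L\log p)$ and $H_p(x)=-x\log_px-(1-x)\log_p(1-x)$.*

Shen [6] recently proved universality for joint statistics of unit roots in finite extensions of $\mathbb Q_p$, and then found the sharp sparsity thresholds [7]. He reconstructs the limiting law from the distributions of resultants and identifies the limit using Caruso's Haar formulas [4]. Those theorems treat more general statistics, but they concern a fixed order and state no rate of convergence. To my knowledge, [9] contains the only previous proof of Theorem A.

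### The result

**Theorem B.** *For every $\varepsilon>0$ there is $\delta=\delta(p,\tau,\varepsilon)>0$ such that, uniformly for $0\le d\le\delta n$,*
$$\mathbb E\binom Nd=\gamma(d)+O_{p,\tau,\varepsilon}(n^{-1/2+\varepsilon}).$$

**Theorem B implies Theorem A.** Conditioning on $p\nmid\xi_0$ changes only the law of $\xi_0$, so it preserves the hypotheses. It also forces $R(f)=N$. Finally, $C\le 1/4$, and $d(n)\le\delta n$ for large $n$.

The linear range of $d$, the exponent $1/2$ and the shorter proof are new. The proof uses no result of [6–9], and uses [2] only for the definition of $\beta(d)$. The only $p$-adic tool is the simplest case of Hensel's lemma: *a polynomial in $\mathbb Z_p[Y]$ congruent to $Y$ modulo $p$ has exactly one root in $\mathbb Z_p$.*

### What is simpler, and what is borrowed

We keep Shmueli's idea of combining equidistribution modulo a prime power with Hensel lifting. Three changes remove most of the work.

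1. **We couple $f$ directly with the polynomials that define $\gamma(d)$.** The polynomial $h(pX)/p$ has the same shape as $f(r+pX)$, so there is no main term to compute. This replaces all of [9, §2.2]: the measure-preserving factorizations, the recurrences, the symmetry $p\leftrightarrow1/p$, and the asymptotics of the Haar moments.

2. **One Fourier estimate in a quotient ring does two jobs.** It replaces the minimal weights, Lucas's theorem and the tensor bases of [9, §§2.3, 4]. Because it bounds the relative error, it also bounds the tail of $N$.

3. **The order $d$ appears in none of the three lemmas.** It enters the estimates only through a final use of Hölder's inequality. This replaces the conditional moment computations and entropy estimates of [9, §§3, 5], which are the source of the constant $C$ and of the logarithmic range.

The Fourier approach follows Breuillard and Varjú [3]; see also [5–8]. Bounding an $L^1$ Fourier norm through blocks of consecutive coefficients is an idea I take from Bary-Soroker, Koukoulopoulos and Kozma [1], who work over finite fields. The version needed here is proved in full.

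## 2. Proof of Theorem B

We may assume that $n$ is large. Implied constants depend only on $p$, $\tau$ and, where it appears, the parameter $s$. The index $r$ runs over $1,\dots,p-1$.

Let the $a_{r,j}$ be independent and Haar distributed on $\mathbb Z_p$, and put
$$h_r(X)=X^{2n}+p\sum_{j=0}^{2n-1}a_{r,j}X^j,\qquad N^*=\sum_r R(h_r).$$
Since $h_r\equiv X^{2n}\pmod p$, all roots of $h_r$ in $\mathbb Z_p$ lie in $p\mathbb Z_p$. By independence, $\mathbb E(1+t)^{N^*}=\big(\mathbb E(1+t)^{R(h_1)}\big)^{p-1}$. Comparing coefficients gives
$$\mathbb E\binom{N^*}d=\gamma(d)\qquad(0\le d\le n).\tag{2}$$

We will show that $N$ and $N^*$ can be made equal with high probability, and that both have light tails. Both facts come from the following lemma.

**Lemma 1 (equidistribution).** *Let $q>1$ be a power of $p$. Let $Q\in\mathbb Z_p[X]$ be monic of degree $m$, where $1\le m<n$ and $p\nmid Q(0)$. Put $A=\mathbb Z_p[X]/(q,Q)$ and $b=\lfloor (n-1)/m\rfloor$. Then for every $a\in A$,*
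$$\big|q^m\,\mathbb P(f=a\text{ in }A)-1\big|\le\big(1+qe^{-\tau b/q^2}\big)^m-1 .$$

*Proof.* Let $\zeta\ne1$ be a $q$-th root of unity, let $1\le i<n$, and let $\xi_i'$ be an independent copy of $\xi_i$. By (1), $\xi_i-\xi_i'$ is a unit with probability at least $\tau$. In that case $\zeta^{\xi_i-\xi_i'}\neq 1$, so its real part is at most $\cos(2\pi/q)\le1-2/q^2$. Hence
$$|\mathbb E\zeta^{\xi_i}|=\big(\mathbb E\operatorname{Re}\zeta^{\xi_i-\xi_i'}\big)^{1/2}\le(1-2\tau/q^2)^{1/2}\le e^{-\tau/q^2}.\tag{3}$$

Split $\{1,\dots,bm\}$ into $b$ blocks $I$ of $m$ consecutive integers. For an additive character $\chi$ of $A$, put $w_I(\chi)=\prod_{i\in I}\big|\mathbb E[\chi(X^i)^{\xi_i}]\big|$. Independence and the AM–GM inequality give
$$|\mathbb E\chi(f)|\le\prod_Iw_I(\chi)\le\frac1b\sum_Iw_I(\chi)^b.$$

The elements $1,X,\dots,X^{m-1}$ form a basis of $A$ over $\mathbb Z/q\mathbb Z$. Since $p\nmid Q(0)$, the element $X$ is a unit of $A$, so $(X^i)_{i\in I}$ is also a basis. As $\chi$ varies, $(\chi(X^i))_{i\in I}$ therefore runs once through all $m$-tuples of $q$-th roots of unity. By (3),
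$$\sum_\chi w_I(\chi)^b=\prod_{i\in I}\ \sum_{\zeta^q=1}|\mathbb E\zeta^{\xi_i}|^b\le\big(1+qe^{-\tau b/q^2}\big)^m.$$
Averaging over $I$, the same bound holds for $\sum_\chi|\mathbb E\chi(f)|$. The lemma now follows from the inversion formula
$$q^m\,\mathbb P(f=a\text{ in }A)=\sum_\chi\overline{\chi(a)}\,\mathbb E\chi(f),$$
in which the trivial character contributes $1$. ∎

**Lemma 2 (coupling).** *One can couple $f$ with $(h_1,\dots,h_{p-1})$ so that*
$$\mathbb P(N\ne N^*)\ll n^{-1/2}\log^2n.$$

*Proof.* Let $q=p^{2k}$ be the largest even power of $p$ not exceeding $\sqrt n/\log^2n$. Write $f=\sum_jc_{r,j}(X-r)^j$, and set
$$f_r(X)=f(r+pX)=\sum_jc_{r,j}p^jX^j,$$
$$g_r(X)=\frac{h_r(pX)}p=\sum_{j<2n}a_{r,j}p^jX^j+p^{2n-1}X^{2n}.$$
Then $N=\sum_rR(f_r)$ and $N^*=\sum_rR(g_r)$.

*Step 1: matching modulo $q$.* Apply Lemma 1 with $Q=\prod_r(X-r)^{2k}$. Here $m\ll\log n$, so $b/q^2\gg\log^3n$, and the bound in the lemma is $O(1/n)$.

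By the Chinese remainder theorem, the class of $f$ in $A$ corresponds bijectively to the array $(c_{r,j}\bmod q)_{r,\ j<2k}$. This array is therefore within total variation distance $O(1/n)$ of the uniform array $(a_{r,j}\bmod q)_{r,\ j<2k}$. Couple the two arrays to agree with probability $1-O(1/n)$, and then sample $f$ and $(h_r)_r$ from their conditional laws. When the arrays agree, $f_r\equiv g_r\pmod q$ for every $r$.

*Step 2: reading off the roots.* Call $x\in\mathbb Z_p$ *bad* for $g\in\mathbb Z_p[X]$ if $p^{2k}\mid g(x)$ and $p^k\mid g'(x)$. Taylor's formula gives
$$g(x+p^kY)\equiv g(x)+p^kg'(x)Y\pmod{p^{2k}}.\tag{4}$$
In particular, whether $x$ is bad depends only on $x\bmod p^k$.

Suppose that $g$ has no bad point and that $q\mid g(x)$. Then $p^k\nmid g'(x)$. By (4), the polynomial $g(x+p^kY)/(p^kg'(x))$ lies in $\mathbb Z_p[Y]$ and is congruent to $Y$ modulo $p$. By Hensel's lemma, $g$ has exactly one root in $x+p^k\mathbb Z_p$.

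Thus, if $g$ has no bad point, $R(g)$ is the number of classes modulo $p^k$ that contain a solution of $g(x)\equiv0\pmod q$. Both this number and the absence of bad points depend only on $g\bmod q$. Hence $N=N^*$ whenever the arrays agree and no $g_r$ has a bad point.

*Step 3: bad points are rare.* Fix $r$ and $x$, and condition on the $a_{r,j}$ with $j\ge2$. Then $g_r'(x)$ is $pa_{r,1}$ plus a constant, so it is divisible by $p^k$ with probability at most $p^{1-k}$. Given also $a_{r,1}$, the value $g_r(x)$ is $a_{r,0}$ plus a constant, so it is divisible by $p^{2k}$ with probability $p^{-2k}$. Summing over $r$ and the $p^k$ classes of $x$, we obtain
$$\mathbb P(N\neq N^*)\le O(1/n)+(p-1)\,p^k\,p^{1-k}\,p^{-2k}\ll 1/q\ll n^{-1/2}\log^2n.\qquad∎$$

**Lemma 3 (tails).** *For every integer $s\ge1$ there is $c=c(p,\tau,s)>0$ such that, for both $Z=N$ and $Z=N^*$,*
$$\mathbb P(Z\ge t)\ll p^{-st}\qquad(0\le t\le cn).$$

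*Proof.* This time take the fixed modulus $q=p^k$ with $k=ps+1$. Choose a positive integer $b_0$ with $qe^{-\tau b_0/q^2}\le1$, and let $c=1/b_0$. Put $m=\lfloor t/p\rfloor-k$. We may assume $m\ge1$, since otherwise $t$ is bounded. As $m\le cn/2$, we have $\lfloor(n-1)/m\rfloor\ge b_0$.

Suppose a polynomial in $\mathbb Z_p[X]$ has $m+k$ distinct roots in a class $u+p\mathbb Z_p$. It is then divisible by a product of $m+k$ linear factors, each in the ideal $(p,X-u)$. So it lies in
$$(p,X-u)^{m+k}\subseteq\big(q,(X-u)^m\big).$$
By the pigeonhole principle, $N\ge t$ therefore forces $f\in(q,(X-r)^m)$ for some $r$. Likewise $N^*\ge t$ forces $h_r\in(q,X^m)$ for some $r$. Lemma 1 and the definition of $h_r$ give, respectively,
$$\mathbb P\big(f\in(q,(X-r)^m)\big)\le(2/q)^m,\qquad\mathbb P\big(h_r\in(q,X^m)\big)=(p/q)^m.$$
In both cases $\mathbb P(Z\ge t)\le p\,(p/q)^m=p^{1-psm}\ll p^{-st}$. ∎

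**Proof of Theorem B.** Fix an integer $s\ge\max(2,1/\varepsilon)$, and let $c$ be given by Lemma 3 for $s+1$. Choose $0<\delta<1$ so small that $(2ep/\delta)^{s\delta}\le2^c$. For $d\le\delta n$, the standard bound $\binom{M}{d}\le(eM/d)^d$ gives
$$\binom{2pn}d^s\le(2ep/\delta)^{s\delta n}\le2^{cn}.$$
Let $Z$ be $N$ or $N^*$. Using $\binom Zd\le2^Z$ when $Z\le cn$, and $Z\le2pn$ otherwise, Lemma 3 gives
$$\mathbb E\bigg[\binom Zd^s\bigg]\le\sum_{0\le t\le cn}2^{st}\,\mathbb P(Z=t)+2^{cn}\,\mathbb P(Z\ge cn)\ll1.\tag{5}$$
Finally, use the coupling of Lemma 2. By (2), Hölder's inequality and (5),
$$\bigg|\mathbb E\binom Nd-\gamma(d)\bigg|\le\bigg\|\binom Nd-\binom{N^*}d\bigg\|_{L^s}\mathbb P(N\ne N^*)^{1-1/s}\ll\Big(\frac{\log^2n}{\sqrt n}\Big)^{1-1/s}\ll n^{-1/2+\varepsilon}.\qquad∎$$

## 3. Complements

**Coefficients that are units or zero.** Suppose every $\xi_i$ lies in $\mathbb Z_p^\times\cup\{0\}$. The lowest nonzero coefficient of $f$ is then a unit, so $0$ is the only possible root in $p\mathbb Z_p$. Hence
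$$\binom{R(f)}d=\binom Nd+\mathbf 1_{\xi_0=0}\binom N{d-1}.$$
Apply Theorem B once as it stands, and once conditionally on $\xi_0=0$ if that event has positive probability. For $1\le d\le\delta n$ this gives
$$\mathbb E\binom{R(f)}d=\gamma(d)+\mathbb P(\xi_0=0)\,\gamma(d-1)+O(n^{-1/2+\varepsilon}).$$
This is the unconditioned theorem of [9], with the improved range and error.

**Many roots.** Lemma 3 gives $\mathbb P(N\ge\log n)\ll_K n^{-K}$ for every $K>0$. It also gives $\mathbb P(N\ge n^\lambda)\ll\exp(-c'n^\lambda)$ for $0<\lambda\le1$, with $c'=c'(p,\tau)>0$. The corresponding bounds in [9] are $O(n^{-K})$ and $O(\exp(-K\log^2n))$ for some $K>0$.

**The range $d\le\delta n$ cannot in general be replaced by $d\le n$.** As in Shen's sharpness example [7], the obstruction is a rare polynomial with $n$ unit roots. Take
$$f=\prod_{j=1}^n(X-1-pj)+\sum_{i=1}^{n-1}\eta_iX^i,$$
where the $\eta_i\in\{0,1\}$ are independent and equal $1$ with probability $1/4$. Then (1) holds with $\tau=1/3$, and $N=n$ with probability at least $(3/4)^{n-1}$. Hence
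$$\mathbb E\binom N{\lfloor n/2\rfloor}\ge\Big(\frac34\Big)^{n-1}\frac{2^n}{n+1}\longrightarrow\infty.$$
On the other hand, $\gamma(d)$ is bounded uniformly in $d$, by (2) and (5) applied with a degree $n\ge d/\delta$.
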